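\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mfc}{\mathbf{c}}
\newcommand{\mfm}{\mathbf{m}}
\newcommand{\mfu}{\mathbf{u}}
\newcommand{\mfw}{\mathbf{w}}
\newcommand{\mfx}{\mathbf{x}}
\newcommand{\mfy}{\mathbf{y}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of sign-coherence in rank 3]{A short proof of sign-coherence for real cluster-cyclic exchange matrices of rank 3}
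\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akagi and Chen proved that the $c$-vectors of a real cluster-cyclic skew-symmetrizable matrix of rank $3$ are sign-coherent, and found a recursion for their signs. We derive both theorems from one linear identity with positive coefficients. The proof has no case analysis and needs no bound on the entries of the exchange matrices. As a result, it gives sign-coherence along any mutation sequence that passes only through cyclic matrices, even if the initial matrix is not cluster-cyclic. We also recover the monotonicity of $c$-vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster algebras, introduced by Fomin and Zelevinsky \cite{FZ02}, are built from an integer skew-symmetrizable matrix by repeated \emph{mutations}. Their coefficients are governed by the \emph{$C$-matrices}, whose columns are the \emph{$c$-vectors} \cite{FZ07,NZ12}. The \emph{sign-coherence} property says that each $c$-vector is nonzero and has no two entries of opposite signs. It was conjectured in \cite{FZ07}, and established in \cite{DWZ10} for skew-symmetric matrices and in \cite{GHKK18} for skew-symmetrizable ones.

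The recursion for $C$-matrices also makes sense over $\mbR$, but then sign-coherence can fail already in rank $2$ \cite{AC25a}. A conjectural criterion in arbitrary rank is proposed in \cite{AY26}. In rank $3$, Akagi and Chen \cite{AC25b} settled the case of \emph{cluster-cyclic} matrices, that is, those which keep the sign pattern of an oriented triangle under all mutation sequences.

\begin{theorem}[{\cite[Theorem 3.3]{AC25b}}]\label{intro main}
If $B\in\mathrm{M}_3(\mbR)$ is skew-symmetrizable and cluster-cyclic, then all $C$-matrices of $B$ are sign-coherent.
\end{theorem}

Their proof is a simultaneous induction on four statements. Besides sign-coherence, these comprise a recursion for the signs, an auxiliary inequality and the monotonicity of $c$-vectors. The inductive step is divided according to the possible sign configurations, and it uses the bound $|b_{ij}b_{ji}|\geq 4$ from the characterization of cluster-cyclic matrices \cite{BBH11,Sev12,Aka24}. For integer skew-symmetric matrices, an elementary proof had been given earlier by Ervin \cite{Erv24}. He adapted an induction on the $c$-vectors of Warkentin's \emph{forks} \cite{War14}, a class of quivers with at least two arrows between any two vertices; see also \cite{EJLN24}. Both arguments thus work with large entries, although the hypothesis and the conclusion of Theorem~\ref{intro main} concern only signs.

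\begin{question}
Can Theorem~\ref{intro main} be read off from the signs of the exchange matrices, with no estimate of their entries?
\end{question}

We show that it can. When $B$ is cyclic and $C$ is sign-coherent, the mutation at $k$ negates $\mfc_k$ and alters just one other $c$-vector, say $\mfc_s$. Let $t$ be the third index, and mark the mutated data by primes. If $B'$ is also cyclic, then
\begin{equation}\label{intro identity}
|b_{tk}|\,\mfc'_s=\bigl(|b_{ts}|\,\mfc_k+|b_{tk}|\,\mfc_s\bigr)+|b'_{ts}|\,\mfc_k .
\end{equation}
So $\mfc'_s$ has the sign of $\mfc_k$ as soon as the vector in parentheses does. This condition reproduces itself: at the next mutation, the vector in parentheses is either the same vector as before, or a positive combination of two $c$-vectors of equal sign. That is the whole proof. Since it involves only the matrices along one mutation sequence, it gives a stronger statement.

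\begin{theorem}[Theorem~\ref{thm: sign-coherence}]
Let $B\in\mathrm{M}_3(\mbR)$ be skew-symmetrizable. If every exchange matrix along a reduced mutation sequence $\mfw$ is cyclic, then the $C$-matrix $C^{\mfw}$ is sign-coherent.
\end{theorem}

The same step yields the sign recursion of Akagi and Chen (Theorem~\ref{thm: recursion}). The identity \eqref{intro identity} is a form of a linear relation due to Seven \cite{Sev14}, who took sign-coherence as given. Our contribution is to use it to prove sign-coherence, see Remark~\ref{rem: Seven}. No result from the literature is used in the proofs.

Section~\ref{sec: pre} collects the definitions. In Section~\ref{sec: main}, we prove sign-coherence and the sign recursion from one lemma (Lemma~\ref{lem: key}). In Section~\ref{sec: mono}, which the main proof does not need, we deduce the monotonicity of $c$-vectors (Proposition~\ref{prop: mono}).

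\section*{Conventions}
\begin{itemize}
\item We put $[a]_+=\max(a,0)$. Both $[\,\cdot\,]_+$ and $\sign$ act entrywise on vectors and matrices.
\item For $\mfx,\mfy\in\mbR^3$, we write $\mfx\leq\mfy$ if this holds in every entry, and $\mfx<\mfy$ if in addition $\mfx\neq\mfy$.
\item A vector $\mfx$ \emph{has sign} $\ve\in\{\pm1\}$ if $\ve\mfx>\mathbf{0}$. The set of vectors of sign $\ve$ is closed under sums and positive multiples.
\end{itemize}

\section{Preliminaries}\label{sec: pre}

\subsection{Mutations and sign-coherence}\

We follow the notation of \cite{AC25b}. A sequence $\mfw=[k_1,\dots,k_r]$ in $\{1,2,3\}$ is \emph{reduced} if consecutive terms differ. Let $\mcT$ be the set of reduced sequences, including the empty one $\emptyset$. If $k$ is not the last index of $\mfw$, then $\mfw[k]$ denotes $[k_1,\dots,k_r,k]$. A \emph{real exchange matrix} is a matrix $B\in\mathrm{M}_3(\mbR)$ which is skew-symmetrizable, meaning that $DB$ is skew-symmetric for some diagonal matrix $D$ with positive diagonal entries.

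\begin{definition}[\emph{Mutation, $C$-matrices}]
Let $B=(b_{ij})$ be a real exchange matrix, and let $C\in\mathrm{M}_3(\mbR)$ have columns $\mfc_1,\mfc_2,\mfc_3$. The \emph{mutation} $(B',C')=\mu_k(B,C)$ is given by
\begin{align}
b'_{ij}&=\begin{cases}
-b_{ij} & k\in\{i,j\},\\
b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj} & k\notin\{i,j\},
\end{cases}\label{eq: B mutation}\\
\mfc'_j&=\begin{cases}
-\mfc_k & j=k,\\
\mfc_j+[b_{kj}]_+\mfc_k+b_{kj}[-\mfc_k]_+ & j\neq k.
\end{cases}\label{eq: C mutation}
\end{align}
We also write $B'=\mu_k(B)$. For $\mfw=[k_1,\dots,k_r]\in\mcT$, set
\[
(B^{\mfw},C^{\mfw})=\mu_{k_r}\cdots\mu_{k_1}(B,I),
\]
where $I$ is the identity matrix. The matrices $C^{\mfw}$ are the \emph{$C$-matrices} of $B$, and their columns $\mfc^{\mfw}_i$ are the \emph{$c$-vectors}.
\end{definition}

\begin{definition}[\emph{Tropical signs}]
A matrix $C$ is \emph{sign-coherent} if each column $\mfc_i$ has a sign $\ve_i\in\{\pm1\}$, called its \emph{tropical sign}. For $C'$ and $C^{\mfw}$, these signs are written $\ve'_i$ and $\ve^{\mfw}_i$.
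\end{definition}

If $C$ is sign-coherent, then $[-\mfc_k]_+$ equals $\mathbf{0}$ or $-\mfc_k$ according as $\ve_k=1$ or $-1$. Hence \eqref{eq: C mutation} becomes
\begin{equation}\label{eq: linear mutation}
\mfc'_j=\mfc_j+[\ve_kb_{kj}]_+\mfc_k\qquad(j\neq k).
\end{equation}

\subsection{Cyclic matrices}

\begin{definition}[\emph{Cyclic, cluster-cyclic}]
A real exchange matrix $B$ is \emph{cyclic} if
\begin{equation}\label{eq: cyclic}
\sign(b_{ij})=\sign(b_{jl})=-\sign(b_{ji})\neq0
\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\end{equation}
It is \emph{cluster-cyclic} if $B^{\mfw}$ is cyclic for all $\mfw\in\mcT$.
\end{definition}

Each row of a cyclic matrix has exactly one positive and one negative entry, and the sign of one off-diagonal entry determines all the others.

\begin{lemma}\label{lem: cyclic}
Suppose that $B$ and $B'=\mu_k(B)$ are cyclic, and let $\{k,s,t\}=\{1,2,3\}$. Then $\sign(B')=-\sign(B)$ and
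\begin{equation}\label{eq: exchange}
|b_{tk}b_{ks}|=|b_{ts}|+|b'_{ts}|.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $b'_{ks}=-b_{ks}$. Thus $b_{tk}$, $b_{ks}$, $-b_{ts}$ and $b'_{ts}$ have a common sign $\delta$. By \eqref{eq: B mutation}, we have $b'_{ts}-b_{ts}=\delta|b_{tk}b_{ks}|$, and multiplying by $\delta$ gives \eqref{eq: exchange}.
\end{proof}

\section{Tropical signs along cyclic mutations}\label{sec: main}

\subsection{Sign-coherence and the rule for tropical signs}\

We first state the two results of this section. The first contains Theorem~\ref{intro main}.

\begin{theorem}\label{thm: sign-coherence}
Let $B\in\mathrm{M}_3(\mbR)$ be a real exchange matrix and $\mfw=[k_1,\dots,k_r]\in\mcT$. If $B^{[k_1,\dots,k_i]}$ is cyclic for all $0\leq i\leq r$, then $C^{\mfw}$ is sign-coherent. In particular, if $B$ is cluster-cyclic, then all its $C$-matrices are sign-coherent.
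\end{theorem}

The second computes the tropical signs.

\begin{theorem}[{\cite[Theorem 3.4]{AC25b}}]\label{thm: recursion}
Suppose that $B$ is cluster-cyclic and that $\mfw\in\mcT$ ends with $k$.\\
$(a)$ Exactly one index $s\neq k$ satisfies
\begin{equation}\label{eq: choice of s}
\ve^{\mfw}_s\sign(b^{\mfw}_{ks})=-1\quad\text{and}\quad \ve^{\mfw}_s\neq\ve^{\mfw}_k.
\end{equation}
$(b)$ For this $s$ and the third index $t$, we have
\begin{equation}\label{eq: recursion}
\begin{aligned}
(\ve_k^{\mfw[s]},\ve_s^{\mfw[s]},\ve_t^{\mfw[s]})&=(-\ve_k^{\mfw},-\ve_s^{\mfw},\ve_t^{\mfw}),\\
(\ve_k^{\mfw[t]},\ve_s^{\mfw[t]},\ve_t^{\mfw[t]})&=(\ve_k^{\mfw},\ve_s^{\mfw},-\ve_t^{\mfw}).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The hypothesis of Theorem~\ref{thm: sign-coherence} is in the spirit of the \emph{cycle-preserving} mutation sequences along which Burcroff and Neville \cite{BN26} study eventual sign-coherence for integer quivers.
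\end{remark}

\subsection{Main proof via safe indices}\

The induction carries one auxiliary condition.

\begin{definition}[\emph{Target, safe index}]\label{def: safe}
Let $B$ be cyclic and $C$ be sign-coherent. The \emph{target} of an index $k$ in $(B,C)$ is the unique index $s$ with $\sign(b_{ks})=\ve_k$. Let $t$ be the third index. We call $k$ \emph{safe} in $(B,C)$ if the vector
\begin{equation}\label{eq: test}
|b_{ts}|\,\mfc_k+|b_{tk}|\,\mfc_s
\end{equation}
has sign $\ve_k$. Note that $k$ is automatically safe if $\ve_s=\ve_k$.
\end{definition}

\begin{lemma}\label{lem: key}
Let $B$ be cyclic and $C$ be sign-coherent. Let $k$ be safe in $(B,C)$, with target $s$ and third index $t$. Put $(B',C')=\mu_k(B,C)$, and suppose that $B'$ is cyclic.\\
$(a)$ The matrix $C'$ is sign-coherent, and $(\ve'_k,\ve'_s,\ve'_t)=(-\ve_k,\ve_k,\ve_t)$.\\
$(b)$ In $(B',C')$, the target of $s$ is $k$, and $s$ is safe.\\
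$(c)$ In $(B',C')$, the target $j$ of $t$ satisfies $\ve'_j=\ve'_t$, and hence $t$ is safe.
\end{lemma}

\begin{proof}
Put $\ve=\ve_k=\sign(b_{ks})$, and let $\mfm$ be the vector \eqref{eq: test}, which has sign $\ve$. Since $\sign(b'_{ks})=-\ve$ and $B'$ is cyclic,
\begin{equation}\label{eq: new signs}
\sign(b'_{sk})=\sign(b'_{ts})=\ve,\qquad \sign(b'_{tk})=-\ve.
\end{equation}
By \eqref{eq: linear mutation},
\begin{equation}\label{eq: new vectors}
\mfc'_k=-\mfc_k,\qquad \mfc'_s=\mfc_s+|b_{ks}|\,\mfc_k,\qquad \mfc'_t=\mfc_t.
\end{equation}
Multiplying the middle equality by $|b_{tk}|>0$ and using \eqref{eq: exchange}, we obtain
\begin{equation}\label{eq: key}
|b_{tk}|\,\mfc'_s=\mfm+|b'_{ts}|\,\mfc_k.
\end{equation}

$(a)$ Both terms on the right of \eqref{eq: key} have sign $\ve$, so $\mfc'_s$ has sign $\ve$. The other two signs are given by \eqref{eq: new vectors}.

$(b)$ Since $\sign(b'_{sk})=\ve=\ve'_s$, the target of $s$ is $k$. The vector to be tested is therefore $|b'_{tk}|\,\mfc'_s+|b'_{ts}|\,\mfc'_k$. By \eqref{eq: key} it equals $\mfm$, which has sign $\ve=\ve'_s$.

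$(c)$ By \eqref{eq: new signs} and $(a)$, we have $\ve'_i=\sign(b'_{ti})$ for both $i\in\{k,s\}$. In particular, the target $j$ of $t$ satisfies $\ve'_j=\sign(b'_{tj})=\ve'_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sign-coherence}]
We prove the following statement by induction on $r$:
\begin{equation}\label{eq: induction}
\begin{gathered}
\text{$C^{\mfw}$ is sign-coherent, and every index other than}\\
\text{the last index of $\mfw$ is safe in $(B^{\mfw},C^{\mfw})$.}
\end{gathered}
\end{equation}
For $\mfw=\emptyset$, all tropical signs equal $1$, so all three indices are safe. The step from $\mfw$ to $\mfw[k]$ is Lemma~\ref{lem: key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: recursion}]
Write $\mfw=\mfu[k]$. Let $s$ be the target of $k$ in $(B^{\mfu},C^{\mfu})$, and let $t$ be the third index. By \eqref{eq: induction}, Lemma~\ref{lem: key} applies to this mutation. Its parts $(a)$ and $(b)$ give $\sign(b^{\mfw}_{sk})=\ve^{\mfw}_s=-\ve^{\mfw}_k$, so $s$ satisfies \eqref{eq: choice of s}. Moreover, $\sign(b^{\mfw}_{kt})=\sign(b^{\mfw}_{sk})=-\ve^{\mfw}_k$. So for $t$ the first condition in \eqref{eq: choice of s} reads $\ve^{\mfw}_t=\ve^{\mfw}_k$, which contradicts the second. This proves $(a)$.

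Both $s$ and $t$ are safe in $(B^{\mfw},C^{\mfw})$. By Lemma~\ref{lem: key}~$(a)$, the mutation at a safe index reverses its sign, gives its old sign to its target, and keeps the third sign. The target of $s$ is $k$, which receives $\ve^{\mfw}_s=-\ve^{\mfw}_k$. The target of $t$ receives the sign it already has, by Lemma~\ref{lem: key}~$(c)$. This is \eqref{eq: recursion}.
\end{proof}

The next example shows the vector \eqref{eq: test} at work outside the cluster-cyclic class.

\begin{example}
Let
\[
B=\begin{pmatrix}0&3/2&-4\\-3/2&0&2\\4&-2&0\end{pmatrix}.
\]
The matrices $B$, $B^{[1]}$ and $B^{[1,2]}$ are cyclic, with the following data.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
\mfw & |b^{\mfw}_{32}| & |b^{\mfw}_{31}| & (\mfc^{\mfw}_1)^{\top} & (\mfc^{\mfw}_2)^{\top}\\ \hline
\emptyset & 2 & 4 & (1,0,0) & (0,1,0)\\
{[1]} & 4 & 4 & (-1,0,0) & (3/2,1,0)\\
{[1,2]} & 4 & 2 & (5/4,3/2,0) & (-3/2,-1,0)
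\end{array}
\]
In every row, $|b^{\mfw}_{32}|\,\mfc^{\mfw}_1+|b^{\mfw}_{31}|\,\mfc^{\mfw}_2=(2,4,0)^{\top}$. Theorem~\ref{thm: sign-coherence} applies to these sequences although $|b_{12}b_{21}|<4$. The next matrix $B^{[1,2,1]}$ is not cyclic, and sign-coherence fails one step later, since $\mfc_1^{[1,2,1,2]}=(-11/16,\,3/8,\,0)^{\top}$.
\end{example}

\begin{remark}\label{rem: Seven}
Let $D=\mathrm{diag}(d_1,d_2,d_3)$ be a skew-symmetrizer of $B$. For integer cluster-cyclic $B$, and with sign-coherence as given, Seven \cite[Theorem 1.4]{Sev14} showed that
\[
d_2|b^{\mfw}_{23}|\,\mfc^{\mfw}_1+d_3|b^{\mfw}_{31}|\,\mfc^{\mfw}_2+d_1|b^{\mfw}_{12}|\,\mfc^{\mfw}_3
\]
does not depend on $\mfw$, which rules out maximal green sequences. Up to the factor $d_t$, the vector \eqref{eq: test} is the sum of the two terms of this expression that change under $\mu_k$. So \eqref{eq: key} is his relation for a single mutation. The general plan of carrying an extra condition on $c$-vectors along a reduced sequence appears in \cite{Erv24,AC25b}. What differs here is the choice of the condition: the sign of Seven's two-term sum is preserved by an equality, so no estimate is needed.
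\end{remark}

\begin{remark}
The proofs above never use a skew-symmetrizer. They remain valid for real matrices with zero diagonal, mutated by \eqref{eq: B mutation} and \eqref{eq: C mutation}, if cyclicity is defined by \eqref{eq: cyclic} alone.
\end{remark}

\section{Monotonicity of $c$-vectors}\label{sec: mono}

In \cite{AC25b}, the monotonicity of $c$-vectors is part of the induction for sign-coherence, and it is later applied to exchange graphs. We now obtain it as a consequence of Section~\ref{sec: main}. Only here does the following known bound enter. We include a proof to keep the text self-contained.

\begin{lemma}[\cite{BBH11,Sev12,Aka24}]\label{lem: four}
If $B$ is cluster-cyclic, then $|b_{ij}b_{ji}|\geq4$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $l$ be the third index. Put $k_n=i$ for even $n$ and $k_n=j$ for odd $n$. As mutations are involutions, $B_0=B$ and $B_{n+1}=\mu_{k_n}(B_n)$ define cyclic matrices $B_n$ for all $n\in\mathbb{Z}$. Let $z_n>0$ be the common absolute value of the $(l,k_n)$-entries of $B_n$ and $B_{n+1}$. By \eqref{eq: exchange}, we have $z_{n-1}+z_{n+1}=|b_{k_nk_{n+1}}|\,z_n$, and hence
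\[
z_{n-2}-2z_n+z_{n+2}=(|b_{ij}b_{ji}|-4)\,z_n.
\]
If $|b_{ij}b_{ji}|<4$, then $(z_{2n})_{n\in\mathbb{Z}}$ is strictly concave and therefore unbounded below. This contradicts $z_n>0$.
\end{proof}

\begin{proposition}[{\cite[Lemma 3.9~$(b)$]{AC25b}}]\label{prop: mono}
Let $B$ be cluster-cyclic and $\mfw\in\mcT$, and suppose that $k$ is not the last index of $\mfw$. Then
\[
\ve^{\mfw}_i\mfc^{\mfw}_i\leq\ve^{\mfw[k]}_i\mfc^{\mfw[k]}_i\qquad(i=1,2,3),
\]
and equality fails exactly when $i$ is the target of $k$ in $(B^{\mfw},C^{\mfw})$.
\end{proposition}

\begin{proof}
We omit the superscript $\mfw$ and use primes for $\mfw[k]$. Let $s$ be the target of $k$, and let $t$ be the third index. By \eqref{eq: new vectors}, equality holds for $i=k,t$, and $\mfc'_s-\mfc_s$ has sign $\ve_k=\ve'_s$. To obtain $\ve_s\mfc_s<\ve'_s\mfc'_s$, it therefore suffices to show that
\begin{equation}\label{eq: sum}
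\mfc'_s+\mfc_s=2\mfc_s+|b_{ks}|\,\mfc_k\quad\text{has sign }\ve_k.
\end{equation}
This is clear when $\ve_s=\ve_k$, and in particular when $\mfw=\emptyset$. Assume that it holds for $(\mfw,k)$. It holds for $(\mfw[k],t)$ by Lemma~\ref{lem: key}~$(c)$. For $(\mfw[k],s)$, the target is $k$, and the vector in question is
\[
2\mfc'_k+|b'_{sk}|\,\mfc'_s
=\frac{|b_{sk}|}{2}\bigl(2\mfc_s+|b_{ks}|\,\mfc_k\bigr)+\frac{|b_{sk}b_{ks}|-4}{2}\,\mfc_k.
\]
By the assumption and Lemma~\ref{lem: four} applied to $B^{\mfw}$, it has sign $\ve_k=\ve'_s$. Thus \eqref{eq: sum} follows by induction on the length of $\mfw$.
\end{proof}

\end{document}
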